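\documentclass[aps,prd,preprint,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{Gamma-ray lines from neutralino annihilation through\\
the first Regge excitation of low mass superstrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We study bino dark matter in weakly coupled D-brane models with
a low string scale $M_s$. If the Majorana mass of the bino is
Scherk-Schwarz momentum along the brane, $s$-wave annihilation occurs
already on the disk. We obtain its rate to all orders in $\alpha'$ in
terms of the bino mass, $M_s$ and the hypercharge coupling, with no
unknown coefficient. The branching fractions are 59\% to $\gamma\gamma$
and 35\% to $\gamma Z$. The R-symmetry violating F-term proposed earlier
was estimated to give 8\% to $\gamma\gamma$, and we show that
supersymmetry reduces this to 0.5\%. Freeze-out proceeds through the first
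Regge level, and we bound its rate from above and below without knowing
the model-dependent widths. If the bino is stable, the other superpartners
are heavy and the thermal history is standard, the observed abundance is
obtained for every $M_s$ from 8 to 20~TeV, at a bino mass of
$(0.46$--$0.49)M_s$. The line cross section is then
$(2$--$13)\times10^{-28}~{\rm cm^3/s}$, at or below the current H.E.S.S.
limit.
\end{abstract}

\maketitle

If the standard model lives on D-branes and the transverse dimensions are
large, the string scale $M_s=1/\sqrt{\alpha'}$ may lie far below the
Planck mass~\cite{AADD}. Every gauge boson then has Regge excitations of
mass $\sqrt n\,M_s$, whose tree-level couplings to gauge bosons follow
from the gauge couplings~\cite{CPP,AGT}. Dijet searches at the LHC now
require $M_s>7.9$~TeV~\cite{CMS}, so other ways of reaching these states
are needed.

One is the annihilation of neutralino dark matter~\cite{Goldberg}.
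Anchordoqui, Goldberg, Hooper, Marfatia and Taylor~\cite{AGHMT} (see also
Ref.~\cite{review}) proposed that binos annihilate in the $s$-wave through
an R-symmetry violating F-term generated by worldsheets with three
boundaries~\cite{ANT}. They found a branching fraction of 8.3\% to
$\gamma\gamma$. Their rate contains two undetermined parameters, a
topological partition function and a ratio of amplitudes $\zeta$, and the
origin of the gaugino mass is left open. Their benchmarks have
$M_s=2$--4~TeV, and the predicted line for a 1~TeV bino is ten times
brighter than the present H.E.S.S. limit~\cite{HESS}.

In this Letter we show that a calculable mechanism, with a much larger
photon fraction, operates two orders earlier in string perturbation
theory. We give the bino a mass by compactification and compute its
annihilation on the disk. We then derive two-sided bounds on the
freeze-out rate through the first Regge level, and use them to predict the
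gamma-ray line for string scales beyond the LHC limit. Annihilation into
hypercharge bosons through an effective operator~\cite{WY}, and freeze-out
through a resonance just above threshold~\cite{GS,BS}, are familiar in
field theory, where the couplings are free parameters. Here string theory
supplies the resonances and fixes the couplings that produce the line.

We use the minimal three-stack model $U(3)_a\times Sp(1)_b\times U(1)_c$
of Ref.~\cite{BP}, in which $Y=Q_a/6-Q_c/2$. With generators normalized to
$\Tr T^AT^B=\delta^{AB}/2$, the coupling $g$ of stack $c$ obeys
$1/g_Y^2=1/(2g^2)+1/(6g_3^2)$. The hypercharge boson $B$ lies on stack $c$
up to an admixture $\kappa^2=g_Y^2/(6g_3^2)\simeq0.02$. As in
Ref.~\cite{AGHMT} we neglect this mixing, and we identify the bino $\chi$,
of mass $m$, with the gaugino of stack $c$. At scales near 10~TeV,
\begin{equation}
g^2=g_Y^2/2\simeq0.067\,.
\end{equation}
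We assume that $\chi$ is the lightest R-odd state, that the other standard
model superpartners and any additional Higgs bosons have masses of order
$M_s$ or more, and that CP is conserved in bino annihilation. We work
throughout at leading order in the string coupling.

We first determine what the F-term can achieve. A chiral field strength
$W_\alpha$ has dimension $3/2$, so a D-term quartic in $W$ has dimension at
least eight. The only supersymmetric contact term that can give
$\chi\chi\to BB$ at order $M_s^{-3}$ is therefore the F-term built from
four hypercharge superfields. An abelian $W_\alpha$ has just two
anticommuting components, and hence
\begin{equation}
\label{nil}
\int d^2\theta\,(W_Y^\alpha W_{Y\alpha})(W_Y^\beta W_{Y\beta})=0\,.
\end{equation}
This elementary identity holds whichever worldsheets contribute, and for
any embedding of hypercharge. The $BB$ amplitude of Ref.~\cite{AGHMT} is
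proportional to $\zeta$, so $\zeta=0$ at this order, whereas the value
8.3\% corresponds to $\zeta=1$. Only the three $SU(2)$ bosons and the eight
gluons are produced, each at the same rate. The $\gamma\gamma$ fraction is
then $\sin^4\theta_W/11\simeq0.5\%$, and it is only
$\sin^4\theta_W/3\simeq1.8\%$ if the gluon channel is switched off.

The F-term was introduced because R-charge conservation forbids
like-helicity gauginos from annihilating on the disk. As noted in
Ref.~\cite{AGHMT}, this rule need not hold when supersymmetry is broken at
the string level. We break it by the Scherk-Schwarz
mechanism~\cite{SS}. Let $c$ be a D5-brane wrapping a torus with
coordinates $(y,y')$, with the $y'$ circle small. Place it at a fixed point
of a $Z_2$ orbifold of the four transverse directions. Rotations of these
directions form $SU(2)_L\times SU(2)_R$, and the $Z_2$ is the center of
$SU(2)_L$. The surviving massless states form a six-dimensional vector
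multiplet, whose gaugino is a single Weyl spinor charged under
$U(1)\subset SU(2)_R$.

We accompany the translation $y\to y+2\pi R$ by the rotation
$e^{2\pi iq\sigma_3}\in SU(2)_R$, with $0<q<1/2$. The gaugino then has
compact momenta $(n+q)/R$. Its lowest mode is a four-dimensional Dirac
fermion $\psi$ of mass
\begin{equation}
m=q/R\,,
\end{equation}
whose particle and antiparticle carry compact momenta $+m$ and $-m$.
Finally, we divide by $(y,y')\to(-y,-y')$ combined with
$i\sigma_2\in SU(2)_R$, which inverts the twist. This removes the massless
scalars and acts on $\psi$ as charge conjugation. It leaves the boson $B$
and one Majorana fermion,
\begin{equation}
\label{maj}
|\chi\rangle=\big(|\psi\rangle+|\bar\psi\rangle\big)/\sqrt2\,.
\end{equation}
For example, $q=1/4$ is compatible with a hypercubic transverse torus. The
next gaugino then has mass $3m$, and the first Kaluza-Klein boson has mass
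$4m$.\footnote{This construction specifies stack $c$ only. The twist by
itself leaves the gravitino degenerate with $\chi$ at tree level, and gives
no tree-level mass to localized superpartners. Our assumption on the rest
of the spectrum is thus a real condition on the compactification.}

Disk amplitudes of orbifold-invariant states equal those of the parent
theory. The ordered amplitude of any four states that are massless in ten
dimensions is the super-Yang-Mills amplitude multiplied by~\cite{GSW,CPP}
\begin{equation}
V(\hat s,\hat t)=\frac{\Gamma(1-\alpha'\hat s)\,\Gamma(1-\alpha'\hat t)}
{\Gamma(1-\alpha'\hat s-\alpha'\hat t)}\,,
\end{equation}
where hats denote ten-dimensional invariants, $\hat s+\hat t+\hat u=0$. On
a single brane all orderings have the same Chan-Paton factor, and their sum
is
\begin{equation}
\label{amp}
{\cal M}=f\,{\cal K}\,,\qquad
f=-2g^2\left[\frac{V(\hat s,\hat t)}{\hat s\hat t}
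+\frac{V(\hat s,\hat u)}{\hat s\hat u}
+\frac{V(\hat t,\hat u)}{\hat t\hat u}\right].
\end{equation}
Here ${\cal K}$ is the Yang-Mills amplitude with its poles multiplied out.
It is normalized to $\hat s^2$ for forward elastic scattering with
unchanged polarizations, and $g$ is normalized as in Eq.~(1) of
Ref.~\cite{AGT}. Let $(z_1,z_2,z_3)=\alpha'(\hat s,\hat t,\hat u)$. The
reflection formula gives
$V(\hat s,\hat t)/\hat s\hat t=-(\alpha'^2/\pi)\sin\pi z_3\prod_i\Gamma(-z_i)$,
and $\sum_i\sin\pi z_i=-4\prod_i\sin(\pi z_i/2)$ because $\sum_iz_i=0$.
Therefore
\begin{equation}
\label{f}
f=\frac{\pi^2g^2}{M_s^4}\prod_{i=1}^3\frac1{\Gamma(1+z_i)\cos(\pi z_i/2)}
\quad\xrightarrow{\ \hat s\to M_s^2\ }\quad
\frac{4g^2}{M_s^2\,(M_s^2-\hat s)}\,.
\end{equation}
At low energy $f$ reduces to the Born-Infeld value $\pi^2g^2/M_s^4$. Its
residue at the first Regge pole does not depend on $\hat t$.

Consider $\chi(k_1)\chi(k_2)\to B(k_3)B(k_4)$. The $\psi\psi$ and
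$\bar\psi\bar\psi$ components of the initial state carry compact momentum
and do not contribute. By charge conjugation the two mixed components
contribute equally, so Eq.~(\ref{maj}) gives
${\cal M}(\chi\chi\to BB)={\cal M}(\psi\bar\psi\to BB)$. The invariants are
$\hat s=s$, $\hat t=t-m^2$ and $\hat u=u-m^2$. Compact momentum enters the
Dirac equation as a mass, so the kinematic factor is that of pair
annihilation in massive QED:
\begin{equation}
\label{K}
{\cal K}=\frac{\hat t\hat u}2\;\bar v_2\left[
\frac{\slashed\epsilon_4^*(\slashed k_1-\slashed k_3+m)\slashed\epsilon_3^*}{\hat t}
+\frac{\slashed\epsilon_3^*(\slashed k_1-\slashed k_4+m)\slashed\epsilon_4^*}{\hat u}
\right]u_1\,.
\end{equation}
The factor $1/2$ follows by crossing to forward Compton scattering, where
the spinor expression has modulus 2.

In the center of mass frame, let $b=(1-4m^2/s)^{1/2}$ be the bino velocity
and $\theta$ the scattering angle, so that
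$\hat t\hat u=s^2(1-b^2\cos^2\theta)/4$. Let $h=\pm1$ be twice a bino
helicity and $\lambda=\pm1$ a boson helicity. The standard QED helicity
amplitudes (see, e.g., Ref.~\cite{Asakawa}) give, up to phases,
\begin{align}
{\cal M}(h,h\to\lambda,\lambda)&=\tfrac14fs^2\,\sqrt{1-b^2}\;(\lambda+hb)\,,
\label{h0}\\
{\cal M}(h,h\to\lambda,-\lambda)&=\tfrac14fs^2\;b\sqrt{1-b^2}\,\sin^2\theta\,,
\label{h1}\\
{\cal M}(h,-h\to\lambda,-\lambda)&=\tfrac14fs^2\;b\,(h\lambda+\cos\theta)\sin\theta\,,
\label{h2}
\end{align}
and ${\cal M}(h,-h\to\lambda,\lambda)=0$. As a check, the squares add up to
$\tfrac14f^2s^4(1-b^4+2b^2\sin^2\theta-b^4\sin^4\theta)$, which contains
the numerator of Dirac's annihilation formula. The like-helicity amplitudes
are proportional to $\sqrt{1-b^2}=2m/\sqrt s$. They vanish for massless
gauginos, in agreement with the R-charge rule, but Eq.~(\ref{h0}) survives
at threshold.

At $b=0$ we have $\sum|{\cal M}|^2=f^2s^4/4$ and
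$\sigma v=\sum|{\cal M}|^2/(64\pi s)$. In terms of $\xi=4m^2/M_s^2$, the
arguments of $f$ are $(\xi,-\xi/2,-\xi/2)$, and we obtain
\begin{equation}
\label{sv}
\sigma v|_{BB}=\frac{\pi^3g^4}{256\,M_s^2}\;\xi^3F^2(\xi)\,,\qquad
\frac1{F(\xi)}=\Gamma(1+\xi)\,\Gamma^2\Big(1-\frac\xi2\Big)
\cos\frac{\pi\xi}2\,\cos^2\frac{\pi\xi}4\,.
\end{equation}
This is the annihilation rate in the Galactic halo, exact in $\alpha'$.

No other two-body standard model channel is open in the $s$-wave at this
order. The disk has a single boundary, attached to stack $c$, so it cannot
produce a pair of gluons or $SU(2)$ bosons. The initial state has $J=0$ and
is CP-odd. This excludes a massless chiral fermion and its antiparticle,
and also the CP-even state $H^\dagger H$. For $m\gg m_Z$ and
$\sin^2\theta_W=0.23$ the branching fractions are therefore
\begin{equation}
\label{br}
{\rm Br}_{\gamma\gamma}=\cos^4\theta_W\simeq59\%\,,\quad
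{\rm Br}_{\gamma Z}=2\sin^2\theta_W\cos^2\theta_W\simeq35\%\,,\quad
{\rm Br}_{ZZ}=\sin^4\theta_W\simeq5\%\,,
\end{equation}
as for the hypercharge operator of Ref.~\cite{WY}.\footnote{To estimate the
effect of mixing, suppose $\chi$ has the full admixture $\kappa$ on stack
$a$. The amplitude into a given gluon pair, relative to $BB$, is then
$\kappa^2g_3^2/3g^2=1/9$. The gluon rate is $8/81$ of the $BB$ rate, and
${\rm Br}_{\gamma\gamma}$ falls to about 54\%.} This is nearly the most
that a gauge singlet can give. If $A_B$ and $A_W$ are its amplitudes into
$BB$ and into each $SU(2)$ pair, the Cauchy-Schwarz inequality bounds
$|A_B\cos^2\theta_W+A_W\sin^2\theta_W|^2/(|A_B|^2+3|A_W|^2)$ by
$\cos^4\theta_W+\frac13\sin^4\theta_W\simeq61\%$.

We now turn to the relic abundance. Far from the pole, the rate (\ref{sv})
is too small. If $2m$ is slightly below $M_s$, however, thermal binos reach
the first Regge level with velocity
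\begin{equation}
\beta=\sqrt{1-\xi}\,.
\end{equation}
This level contains many degenerate states. They can mix, and their decays
into matter depend on the compactification. We describe them by a Hermitian
mass matrix $H$ and a width matrix $\Gamma=\Gamma_\chi+\Gamma_B+\Gamma'$.
The three terms are nonnegative and refer to $\chi\chi$, to $BB$, and to
all other channels. Both $H$ and $\Gamma'$ are unknown. We shall need only
three properties of $\Gamma_\chi$ and $\Gamma_B$, which follow from the
disk.

We extract them by factorization, as in Ref.~\cite{AGT}. Suppose a spin-$J$
state couples with amplitude $a$ to a given helicity configuration of two
identical particles of velocity $b$. This contributes
$b|a|^2/[32\pi(2J+1)M_s]$ to its width, and
$a_{\rm out}^*a_{\rm in}\,d^J(\theta)/(M_s^2-s)$ to the scattering
amplitude. By Eq.~(\ref{f}), $fs^2$ has residue $4g^2M_s^2$, so the natural
unit of width is
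\begin{equation}
\Gamma_0=\frac{g^2M_s}{8\pi}\simeq2.7\times10^{-3}\,M_s\,.
\end{equation}
The first property is known~\cite{AGT}. The channel $BB$ couples to two
$J=0$ states, each with partial width $\Gamma_0$, and to one $J=2$
multiplet, with partial width $2\Gamma_0/5$. The operator norms in these
sectors are thus
\begin{equation}
\label{p1}
\|\Gamma_B\|_{J=0}=\Gamma_0\,,\qquad \|\Gamma_B\|_{J=2}=\tfrac25\Gamma_0\,.
\end{equation}

The second property comes from Eqs.~(\ref{h0})--(\ref{h2}) at $b=\beta$.
Each line contains four amplitudes. Write them as $fs^2$ times a
coefficient times a Wigner function, using $d^2_{02}=\sqrt{3/8}\sin^2\theta$
and $|d^2_{1,\pm2}|=\frac12(1\pm\cos\theta)\sin\theta$. The coefficients
have moduli $\sqrt\xi\,|\lambda+h\beta|/4$ for $J=0$, and
$\beta\sqrt{\xi/6}$ and $\beta/2$ for $J=2$. If $S_J$ is the sum of their
squares, the trace over the spin-$J$ sector, including spin projections, is
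\begin{equation}
\label{p2}
{\rm Tr}_J(\Gamma_\chi\Gamma_B)=\frac{\beta\,\Gamma_0^2\,S_J}{2J+1}\,,\qquad
S_0=\frac{1-\beta^4}4\,,\qquad S_2=\frac{\beta^2(5-2\beta^2)}3\,.
\end{equation}

The third property is $\Tr\Gamma_\chi$, which is fixed by forward elastic
scattering. The kinematic factor for
$\psi(1)\bar\psi(2)\to\psi(3)\bar\psi(4)$ is that of Bhabha scattering in
six dimensions:
\begin{equation}
{\cal K}(3,4)=\frac s2\,(\bar u_3Ou_1)(\bar v_2Ov_4)
-\frac t2\,(\bar v_2Ou_1)(\bar u_3Ov_4)\,,\qquad
O\otimes O=\gamma^\mu\otimes\gamma_\mu-1\otimes1+\gamma_5\otimes\gamma_5\,.
\end{equation}
The $\psi\psi$ and $\bar\psi\bar\psi$ components have $\hat s=s-4m^2$ and
no pole at $s=M_s^2$. By Eq.~(\ref{maj}), the pole term of the forward
$\chi\chi$ amplitude is $\frac12f\,[{\cal K}(1,2)-{\cal K}(2,1)]$. The
direct term is ${\cal K}(1,2)=s^2$ for each of the four spin states. In the
exchange term $t=4m^2-s$, and we use $v=C\bar u^T$ to turn the spin sums
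into traces:
\begin{align}
\sum(\bar u_2Ou_1)(\bar v_2Ov_1)
&=(16m^2-8k_1\!\cdot\!k_2)+(4k_1\!\cdot\!k_2+4m^2)+(4k_1\!\cdot\!k_2-4m^2)=16m^2\,,
\nonumber\\
\sum(\bar v_2Ou_1)(\bar u_2Ov_1)
&=(-16m^2-8k_1\!\cdot\!k_2)+(4k_1\!\cdot\!k_2-4m^2)+(4k_1\!\cdot\!k_2+4m^2)=-16m^2\,.
\end{align}
The three terms in each line are the vector, scalar and pseudoscalar parts.
Thus $\sum{\cal K}(2,1)=8m^2(s+t)=32m^4$, and the spin-summed pole term is
$fs^2(2-\xi^2)$. It follows that
\begin{equation}
\label{p3}
\Tr\Gamma_\chi=\beta\,\Gamma_0\,w_+\,,\qquad w_+=2-\xi^2\,.
\end{equation}

For overlapping resonances, the Breit-Wigner cross section for annihilation
into all channels, at energy $E=\sqrt s$ and bino momentum $k$, is
\begin{equation}
\sigma=\frac\pi{2k^2}\,\Tr\big[(\Gamma-\Gamma_\chi)\,G\,\Gamma_\chi G^\dagger\big]\,,
\qquad G=(E-H+i\Gamma/2)^{-1}\,.
\end{equation}
Freeze-out depends on the integral $\int k^2\sigma\,dE=\pi^2L$. With
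$\Lambda=iH+\Gamma/2$, Parseval's theorem gives
\begin{equation}
L=\Tr\big[(\Gamma-\Gamma_\chi)X\big]\,,\qquad
X=\int_0^\infty d\tau\;e^{-\Lambda\tau}\,\Gamma_\chi\,e^{-\Lambda^\dagger\tau}\ \geq0\,.
\end{equation}
States that never decay decouple from $\Gamma_\chi$ and may be omitted, so
the integral converges. We claim that for every $H$ and every
$\Gamma'\geq0$,
\begin{equation}
\label{ineq}
\frac{\Tr(\Gamma_\chi\Gamma_B)}{\|\Gamma_\chi\|+\|\Gamma_B\|}
\ \leq\ L\ \leq\ \Tr\Gamma_\chi\,.
\end{equation}

To prove this, note that $\Lambda X+X\Lambda^\dagger=\Gamma_\chi$. Taking
the trace of this equation, and the trace of its product with $X$, gives
\begin{equation}
\label{traces}
\Tr(\Gamma X)=\Tr\Gamma_\chi\,,\qquad \Tr(\Gamma X^2)=\Tr(\Gamma_\chi X)\,.
\end{equation}
The first relation, which is the usual sum rule for overlapping
resonances~\cite{Sokolov}, yields $L=\Tr\Gamma_\chi-\Tr(\Gamma_\chi X)$ and
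hence the upper bound. For the lower bound, write $\Gamma_\chi=PP^\dagger$
and $\Gamma_B=QQ^\dagger$, and let $\|\cdot\|_2$ be the Hilbert-Schmidt
norm. The second relation and $\Gamma'\geq0$ imply
\begin{equation}
\|XQ\|_2^2+\|(1-X)P\|_2^2
=\Tr\big[(\Gamma_\chi+\Gamma_B)X^2\big]+\Tr\Gamma_\chi-2\,\Tr(\Gamma_\chi X)
\ \leq\ L\,.
\end{equation}
Since $Q^\dagger P=(XQ)^\dagger P+Q^\dagger(1-X)P$, we then have
\begin{equation}
\|Q^\dagger P\|_2\leq\|P\|\,\|XQ\|_2+\|Q\|\,\|(1-X)P\|_2
\leq\big(\|\Gamma_\chi\|+\|\Gamma_B\|\big)^{1/2}L^{1/2}\,.
\end{equation}
The square of the left-hand side is $\Tr(\Gamma_\chi\Gamma_B)$, which
completes the proof. The lower bound is attained by a single resonance with
$\Gamma'=0$.

By rotational invariance, Eq.~(\ref{ineq}) holds separately for each $J$.
Every eigenvalue in that sector is $(2J+1)$-fold degenerate, so
$\|\Gamma_\chi\|_J\leq\beta\Gamma_0w_+/(2J+1)$. Inserting
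Eqs.~(\ref{p1}) and (\ref{p2}) gives
$L/\beta\Gamma_0\geq S_0/(1+\beta w_+)+S_2/(2+\beta w_+)$, which is at
least $(S_0+S_2/2)/(1+\beta w_+)$. Writing $L=\beta\Gamma_0w$, we conclude
that
\begin{equation}
\label{w}
w_-\leq w\leq w_+\,,\qquad
w_-=\frac{3+10\beta^2-7\beta^4}{12\,(1+\beta w_+)}\,,\qquad
w_+=1+2\beta^2-\beta^4\,.
\end{equation}
In the range of interest $w_-\simeq0.23$--0.24 and $w_+\simeq1.1$--1.3. All
the unknown couplings of the Regge level are thus confined to a factor of
about five in the rate.

We assume a radiation-dominated universe and kinetic equilibrium during
freeze-out.\footnote{By crossing Eq.~(\ref{K}), we estimate that
$\chi B\to\chi B$ alone relaxes the bino momentum at a rate of order
$10^4g^4m(T/M_s)^8$. This exceeds the expansion rate down to
$T\sim m/100$, by which time the integral (\ref{I}) is essentially
saturated.} We also treat the widths and mass shifts of the states coupled
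to $\chi\chi$, which are of order $g^2$, as small compared with the
temperature $T$ and with $M_s-2m$. To keep $M_s-2m\gg\Gamma_0$ we restrict
ourselves to $\beta^2\geq0.04$. With $x=m/T$ and
$\epsilon=(M_s-2m)/m=2(\xi^{-1/2}-1)$, the thermal average~\cite{GG} is
\begin{equation}
\langle\sigma v\rangle=\frac{\pi^2M_s^2\,K_1(M_s/T)}{m^4\,T\,K_2^2(x)}\;L
\simeq\frac{4\sqrt\pi\,g^2\beta\,w}{\xi^{9/4}M_s^2}\;x^{3/2}e^{-\epsilon x}\,.
\end{equation}
The abundance is~\cite{GS}
$\Omega_\chi h^2\simeq1.07\times10^9~{\rm GeV}^{-1}/(\sqrt{g_\star}\,M_{\rm Pl}\,I)$,
where
\begin{equation}
\label{I}
I=\int_{x_f}^\infty\frac{\langle\sigma v\rangle}{x^2}\,dx
=\frac{4\pi g^2}{M_s^2}\;\frac w{\xi^2}\,
\left(\frac{1+\sqrt\xi}2\right)^{1/2}{\rm erfc}\sqrt{\epsilon x_f}\,,
\end{equation}
and $x_f=\ln[0.076\,M_{\rm Pl}\,m\langle\sigma v\rangle/\sqrt{g_\star x_f}\,]$.
For $g_\star=100$, the observed $\Omega_\chi h^2=0.12$~\cite{Planck}
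requires $I=7.3\times10^{-5}~{\rm TeV}^{-2}$. Then $x_f=27\pm1$ for all the
solutions below, and we set $x_f=27$. At given $\beta$, the string scale of
a thermal relic must therefore lie between
\begin{equation}
\label{Mpm}
M_\pm=107~{\rm TeV}\times\frac{\sqrt{w_\pm}}\xi
\left(\frac{1+\sqrt\xi}2\right)^{1/4}
\left({\rm erfc}\sqrt{27\epsilon}\right)^{1/2}.
\end{equation}

Table~\ref{tab} lists these values. For $M_s$ between 7.9 and about 20~TeV,
the abundance is at most the observed one at $\beta^2=0.04$, because
$M_s\leq M_-$. It exceeds the observed one at $\beta^2=0.15$, where
$M_+=7.1$~TeV. By continuity, for every such $M_s$ there is a radius $R$
that gives the observed abundance, whatever the unknown widths, and it has
\begin{equation}
\label{window}
0.46\lesssim m/M_s\lesssim0.49\,.
\end{equation}
If the unknown widths are favorable, solutions in this window extend to
about 40~TeV. We estimate that the terms dropped from Eq.~(\ref{I}) change
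$I$ by 20--30\%, and $M_\pm$ by half as much. They are the corrections of
order $1/x$ and $\Gamma_0/T$, and the nonresonant rate (\ref{sv}), which
adds less than 10\% to $I$. Sfermion exchange, with
$\langle\sigma v\rangle\sim g_Y^4mT/M_s^4$, is negligible.

\begin{table}[t]
\caption{Thermal binos near the first Regge level. The observed abundance
requires $M_-\leq M_s\leq M_+$. The last column gives the corresponding
range of Eq.~(\ref{line}), keeping only $M_s\geq7.9$~TeV.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\beta^2$ & $m/M_s$ & $F$ & $M_-$ (TeV) & $M_+$ (TeV) &
$\sigma v|_{\rm line}$ ($10^{-28}~{\rm cm^3/s}$)\\
\hline
0.04 & 0.490 & 10.5 & 19.8 & 42.7 & 2.6--12\\
0.06 & 0.485 & 7.10 & 14.1 & 30.8 & 2.2--10\\
0.08 & 0.480 & 5.41 & 10.1 & 22.3 & 2.2--11\\
0.10 & 0.474 & 4.40 & 7.2 & 16.2 & 2.6--11\\
0.12 & 0.469 & 3.73 & 5.2 & 11.7 & 3.4--7.4\\
0.14 & 0.464 & 3.25 & 3.7 & 8.4 & 4.7--5.3\\
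\end{tabular}
\end{ruledtabular}
\end{table}

Binos in the halo are far too slow to reach the resonance, so their
annihilation is given by Eq.~(\ref{sv}) and does not involve the unknown
widths. Cherenkov telescopes cannot separate the $\gamma\gamma$ and
$\gamma Z$ lines at these masses. They constrain the combination
\begin{equation}
\label{line}
\sigma v|_{\rm line}=\sigma v|_{\gamma\gamma}+\tfrac12\,\sigma v|_{\gamma Z}
=\cos^2\theta_W\;\sigma v|_{BB}
=4.9\times10^{-27}~{\rm cm^3/s}\times\xi^3F^2(\xi)
\left(\frac{\rm TeV}{M_s}\right)^2.
\end{equation}
The factor $F^2$ grows as the pole is approached and largely compensates
for the growth of $M_s$. As a result, all the thermal solutions with
$\beta^2\geq0.04$ and $M_s\geq7.9$~TeV fall in the narrow band
\begin{equation}
\label{band}
2\times10^{-28}~{\rm cm^3/s}\ \lesssim\ \sigma v|_{\rm line}\ \lesssim\
1.3\times10^{-27}~{\rm cm^3/s}\,.
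\end{equation}
The upper end is reached between rows of the table, where $M_-=7.9$~TeV.

For an Einasto halo, the H.E.S.S. Inner Galaxy Survey~\cite{HESS} limits
$\sigma v|_{\rm line}$ to $2.3\times10^{-28}$, $6.5\times10^{-28}$ and
$2.4\times10^{-27}~{\rm cm^3/s}$ at $m=1$, 2.9 and 10~TeV. These values are
well interpolated by $2.3\times10^{-28}\,(m/{\rm TeV})~{\rm cm^3/s}$. At
$M_s=8$~TeV this limit cuts through our band, so H.E.S.S. is already
testing the model. For $M_s\gtrsim10$~TeV the whole band is allowed. The
Cherenkov Telescope Array is expected to improve multi-TeV line limits by
up to an order of magnitude~\cite{CTA}. For the same halo, a gain of that
size would cover nearly all of the band up to $M_s\simeq20$~TeV. The line
would be accompanied by very little continuum. By Eq.~(\ref{window}), its
energy would determine the string scale to within a few percent, apart from
experimental errors.

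In summary, a bino whose mass comes from Scherk-Schwarz momentum
annihilates in the $s$-wave at the lowest order of open string perturbation
theory, at the rate (\ref{sv}). Its $\gamma\gamma$ branching fraction is
seven times the value proposed in Ref.~\cite{AGHMT}, and over a hundred
times the value that remains once Eq.~(\ref{nil}) is imposed. The rate
contains no unknown coefficient, and the bounds (\ref{w}) show that the
observed abundance can be reached at string scales above the LHC limit. The
bino mass must be chosen 2--8\% below $M_s/2$, and we have not constructed
a complete compactification with the assumed superpartner spectrum. Under
these conditions, the gamma-ray line in Eq.~(\ref{band}) probes string
scales up to 20~TeV.

\begin{thebibliography}{99}

\bibitem{AADD} I.~Antoniadis, N.~Arkani-Hamed, S.~Dimopoulos and G.~Dvali,
Phys. Lett. B {\bf 436}, 257 (1998).

\bibitem{CPP} S.~Cullen, M.~Perelstein and M.~E.~Peskin,
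Phys. Rev. D {\bf 62}, 055012 (2000) [hep-ph/0001166].

\bibitem{AGT} L.~A.~Anchordoqui, H.~Goldberg and T.~R.~Taylor,
Phys. Lett. B {\bf 668}, 373 (2008) [arXiv:0806.3420].

\bibitem{CMS} CMS Collaboration, JHEP {\bf 05}, 033 (2020)
[arXiv:1911.03947].

\bibitem{Goldberg} H.~Goldberg, Phys. Rev. Lett. {\bf 50}, 1419 (1983).

\bibitem{AGHMT} L.~A.~Anchordoqui, H.~Goldberg, D.~Hooper, D.~Marfatia and
T.~R.~Taylor, Phys. Lett. B {\bf 683}, 321 (2010) [arXiv:0912.0517].

\bibitem{review} L.~A.~Anchordoqui, arXiv:1007.0539.

\bibitem{ANT} I.~Antoniadis, K.~S.~Narain and T.~R.~Taylor,
Nucl. Phys. B {\bf 729}, 235 (2005) [hep-th/0507244].

\bibitem{HESS} H.E.S.S. Collaboration, arXiv:2608.07234.

\bibitem{WY} N.~Weiner and I.~Yavin, Phys. Rev. D {\bf 86}, 075021 (2012)
[arXiv:1206.2910].

\bibitem{GS} K.~Griest and D.~Seckel, Phys. Rev. D {\bf 43}, 3191 (1991).

\bibitem{BS} Y.~Bai and J.~Shelton, JHEP {\bf 12}, 056 (2012)
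[arXiv:1208.4100].

\bibitem{BP} D.~Berenstein and S.~Pinansky, Phys. Rev. D {\bf 75}, 095009
(2007) [hep-th/0610104].

\bibitem{SS} J.~Scherk and J.~H.~Schwarz, Phys. Lett. B {\bf 82}, 60
(1979); I.~Antoniadis, E.~Dudas and A.~Sagnotti, Nucl. Phys. B {\bf 544},
469 (1999); A.~Pomarol and M.~Quir\'os, Phys. Lett. B {\bf 438}, 255
(1998).

\bibitem{GSW} M.~B.~Green, J.~H.~Schwarz and E.~Witten, {\em Superstring
Theory}, Vol.~1, Sec.~7.4 (Cambridge University Press, 1987).

\bibitem{Asakawa} E.~Asakawa, J.~Kamoshita, A.~Sugamoto and I.~Watanabe,
Eur. Phys. J. C {\bf 14}, 335 (2000).

\bibitem{Sokolov} V.~V.~Sokolov, I.~Rotter, D.~V.~Savin and M.~M\"uller,
Phys. Rev. C {\bf 56}, 1044 (1997) [nucl-th/9704038].

\bibitem{GG} P.~Gondolo and G.~Gelmini, Nucl. Phys. B {\bf 360}, 145
(1991).

\bibitem{Planck} Planck Collaboration, Astron. Astrophys. {\bf 641}, A6
(2020).

\bibitem{CTA} S.~Abe {\it et al.}, arXiv:2403.04857.

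\end{thebibliography}

\end{document}
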